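\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\def\A{\mathtt{A}}
\def\e{{\rm e}}
\def\d{{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{On the density of the intrinsic area of a\\ self-similar growth-fragmentation: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intrinsic area $\A$ of a self-similar growth-fragmentation has a power-law tail. Bertoin, Curien and Kortchemski proved the local form of this estimate when cells have no positive jumps: the density of $\A$ is asymptotic to a power, and it never vanishes on $(0,\infty)$. We give a short proof under the same assumptions. One application of the Markov property, together with the fact that $\A$ has mean one, shows that the density cannot fall abruptly, and this allows us to differentiate the tail estimate. No change of measure, decomposition at the supremum or martingale inequality is needed.
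\end{abstract}

\section{Introduction}

In a self-similar growth-fragmentation \cite{Be}, the mass of each cell follows a self-similar Markov process, and the mass lost at a negative jump starts a new, independent cell. The masses at birth form a multiplicative branching random walk. Its Malthusian martingale converges to a variable $\A$, the intrinsic area, which plays the role of the area of a random surface in the examples that come from planar maps \cite{BBCK}.

\paragraph{The density of the intrinsic area.} We work in the setting of Bertoin, Curien and Kortchemski \cite{BCK}, which is recalled in Section \ref{sec:notation}. Cells have no positive jumps, the cumulant function has two roots $0<\omega_-<\omega_+$, and $\P$ is the law of the system issued from one cell of unit mass. Building on Liu \cite{Liu1}, Lemma 2.3 in \cite{BBCK} provides a constant $c\in(0,\infty)$ such that
\begin{equation}\label{E:tail}
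F(r)\coloneqq \P(\A>r)\quad\mathop{\sim}_{r\to\infty}\quad c\,r^{-\rho},\qquad\text{where }\rho\coloneqq\omega_+/\omega_- .
\end{equation}
The next two statements are Theorems 1.1 and 1.2 of \cite{BCK}. The first is a preliminary to the second.

\begin{theorem}\label{T:smooth}
Under $\P$, the variable $\A$ has an infinitely differentiable density $a$ on $(0,\infty)$. The function $a$ and all its derivatives tend to $0$ at $0$ and at $\infty$.
\end{theorem}

The second is the main result, on which \cite{BCK} bases the conditioning of a growth-fragmentation on its area.

\begin{theorem}\label{T:main}
Let $c$ be as in \eqref{E:tail}. Then:
\begin{enumerate}
\item[(i)] $\displaystyle a(r)\sim c\,\frac{\omega_+}{\omega_-}\,r^{-1-\omega_+/\omega_-}$ as $r\to\infty$;
\item[(ii)] $a(r)>0$ for all $r>0$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{T:main}. We prove Theorem \ref{T:smooth} as well, so that no result of \cite{BCK} is assumed.

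\paragraph{Earlier work and the present approach.} The difficulty lies in (i), since \eqref{E:tail} and smoothness do not exclude narrow peaks or dips of the density. The only earlier proof that we know is in Section 3.3 of \cite{BCK} (we refer throughout to the arXiv version). It size-biases $\A$ by a spinal decomposition, stops the spine at a first passage time, and derives an exact expression for the density with two remainder terms. One of them is identified by decomposing a L\'evy process at its supremum. The other is controlled by estimating the moments of order $p<\rho$ of the area produced before the passage time, through repeated use of the Burkholder--Davis--Gundy inequalities.

We replace that expression, and the study of its remainders, by the one-sided inequality
\begin{equation}\label{E:key}
s\,a(s)-r\,a(r)\ \leq\ \theta\big(F(s)-F(r)\big)+\theta^2\,\frac{F(s)}{s},\qquad 0<s<r,
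\end{equation}
where $\theta$ is a constant. This is a Tauberian condition, under which \eqref{E:tail} gives (i) by the mean value theorem. The value of $\theta$ plays no role, so there is no reason to change measure. The only moment needed for \eqref{E:key} is $\E(\A)=1$.

The new ingredient is \eqref{E:key} and its derivation. The idea of stopping at a first passage time and differentiating with respect to the level is due to \cite[Section 3.3]{BCK}, where a size-biased analogue of Lemma \ref{L:slow}(i) below also appears. The Tauberian step is the classical argument for slowly decreasing functions; see \cite[Section 1.7]{BGT}. For smoothness and positivity we keep the strategy of \cite{BCK}, and prove directly the two inputs that are quoted there from Liu \cite{Liu2} and from Biggins and Grey.

\paragraph{Outline.} Section \ref{sec:notation} describes the model and states the known facts that we use. Both theorems are proved in Section \ref{sec:density}.

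\section{Setting, assumptions, and background}
\label{sec:notation}

\paragraph{The driving L\'evy process and its cumulant.} Let $\xi$ be a L\'evy process started from $0$, with no positive jumps and no killing, whose L\'evy measure $\Lambda$ has infinite mass. Its Laplace exponent $\Psi$ and the cumulant $\kappa$ are given for $q\geq0$ by
$$\E\big(\e^{q\xi(t)}\big)=\e^{t\Psi(q)}\qquad\text{and}\qquad \kappa(q)=\Psi(q)+\int_{(-\infty,0)}(1-\e^y)^q\,\Lambda(\d y).$$
As in \cite{BCK}, we assume that $\kappa(\omega_-)=\kappa(\omega_+)=0$ for some $0<\omega_-<\omega_+<\infty$, that $\kappa'(\omega_-)>-\infty$, and that $\kappa$ is finite near $\omega_+$.

\paragraph{First passage times.} If $\xi$ were non-increasing, then $\kappa$ would be strictly decreasing on $[\omega_-,\infty)$, which is excluded. The standard first passage formula \cite[Sections 3.3 and 8.1]{Kyp} therefore applies: $\Psi(q)\to\infty$ as $q\to\infty$, and $\xi$ ever exceeds a level $x>0$ with probability $\e^{-q_*x}$, where $q_*$ is the largest root of $\Psi$. Since $\Psi(\omega_-)<\kappa(\omega_-)=0$, we have $\theta\coloneqq q_*/\omega_->1$. In this notation, for every $\lambda>1$,
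\begin{equation}\label{E:passage}
\P(T_\lambda<\infty)=\lambda^{-\theta},\qquad\text{where } T_\lambda\coloneqq\inf\{t\geq0:\e^{\omega_-\xi(t)}>\lambda\}.
\end{equation}

\paragraph{Cell systems and the intrinsic area.} The mass of a cell born with mass $x$ follows an independent copy of $x\e^{\xi}$, up to Lamperti's time change. A jump of size $-y$ creates a daughter with mass $y$. The time change does not affect masses at birth, so we ignore it, and we take $\e^{\xi}$ to be the trajectory of the ancestor.

Let $\mathcal M(n)$ be the sum of the $\omega_-$-th powers of the masses at birth in generation $n+1$. By \cite[Section 2.3]{BBCK}, $(\mathcal M(n))_{n\geq0}$ is a uniformly integrable martingale with mean $1$. Its limit is the intrinsic area $\A$, and thus $\E(\A)=1$.

\paragraph{The smoothing transform.} List the jump times $t_1,t_2,\ldots$ of $\xi$ so that the weights
$$\gamma_i\coloneqq\big(\e^{\xi(t_i-)}-\e^{\xi(t_i)}\big)^{\omega_-}$$
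are non-increasing, with ties broken chronologically. As $\Lambda$ is infinite, there are infinitely many weights, all positive. Their sum $\mathcal M(0)$ has mean $1$, and in particular $\gamma_i\to0$ a.s. Sorting cells by their ancestor in the first generation gives
\begin{equation}\label{E:smoothing}
\A=\sum_{i\geq1}\gamma_i\A_i ,
\end{equation}
where the $\A_i$ are i.i.d.\ copies of $\A$, independent of $\xi$; see \cite[Equation (15)]{BBCK}.

\section{The density of the intrinsic area}
\label{sec:density}

Here is the idea. With probability $\lambda^{-\theta}$, the area is $\lambda$ times a copy of itself, plus a nonnegative term whose mean is $O(\lambda-1)$. This bounds from below the probability that $\A$ lies in a given interval. The bound is an equality at $\lambda=1$, so it can be differentiated there. A half-line then yields an upper bound on $a$, and a bounded interval yields \eqref{E:key}.

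\subsection{Stopping the ancestor at a first passage time}

\begin{lemma}\label{L:affine}
For every $\lambda>1$, there is an event $H$ of probability $\lambda^{-\theta}$ on which
$$\A=\lambda\A'+B\qquad\text{with }B\geq0,$$
where, conditionally on $H$, the variable $\A'$ is independent of $B$ and has the law of $\A$ under $\P$. Moreover,
\begin{equation}\label{E:mean}
\E(B\mathbf 1_H)\leq1-\lambda^{1-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Take $H=\{T_\lambda<\infty\}$, which has the stated probability by \eqref{E:passage}. Let $B$ be the part of the sum \eqref{E:smoothing} with $t_i\leq T_\lambda$, and $\lambda\A'$ the part with $t_i>T_\lambda$. As $\xi$ has no positive jumps, $\e^{\omega_-\xi(T_\lambda)}=\lambda$ on $H$. Hence the numbers $\gamma_i/\lambda$ with $t_i>T_\lambda$ are the weights associated with $\xi(T_\lambda+\cdot)-\xi(T_\lambda)$. Given $H$, this process is a copy of $\xi$ independent of $(\xi(t))_{t\leq T_\lambda}$, by the strong Markov property. Given $\xi$, the two parts use disjoint subfamilies of the i.i.d.\ variables $\A_i$. This proves the first assertion. The second follows from
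$$1=\E(\A)\geq\E(\A\mathbf 1_H)=\lambda^{1-\theta}+\E(B\mathbf 1_H).\qedhere$$
\end{proof}

Dropping $B$, we obtain in particular
\begin{equation}\label{E:halfline}
F(r)\geq\lambda^{-\theta}F(r/\lambda),\qquad r>0,\ \lambda\geq1.
\end{equation}

\subsection{Existence and smoothness of the density}

This part is needed for Theorem \ref{T:main} only to know that $a$ exists and is continuous. Step 2 below follows \cite[Section 3.2]{BCK}, and Step 3 is a version of the argument of Liu \cite{Liu2}.

\begin{proof}[Proof of Theorem \ref{T:smooth}]
\emph{Step 1: $\A$ has a density.} We have $\P(\A=0)<1$, and by \eqref{E:smoothing}, $\A=0$ requires all the $\A_i$ to vanish. So $\P(\A=0)=0$. By \eqref{E:halfline}, $0\leq F(r/\lambda)-F(r)\leq\lambda^\theta-1$, so $F$ is locally Lipschitz on $(0,\infty)$. The law of $\A$ is thus absolutely continuous.

\emph{Step 2: $\E(\gamma_1^{-b})<\infty$ for every $b>0$.} For $0<\varepsilon\leq1$, let $\xi_\varepsilon$ be $\xi$ with its jumps in $(-\infty,-\varepsilon)$ removed. The time $\tau$ of the first such jump is independent of $\xi_\varepsilon$ and exponential with rate $\ell_\varepsilon=\Lambda((-\infty,-\varepsilon))$. The weight of that jump shows that $\gamma_1\geq(1-\e^{-\varepsilon})^{\omega_-}\e^{\omega_-\xi_\varepsilon(\tau)}$. Now $\xi_\varepsilon\geq\xi_1$, and $\xi_1$ is a L\'evy process with bounded jumps, so $\E(\e^{-b\omega_-\xi_\varepsilon(t)})\leq\e^{Ct}$ for a finite $C$ independent of $\varepsilon$ and $t$. It suffices to choose $\varepsilon$ with $\ell_\varepsilon>\max(C,0)$.

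\emph{Step 3: Fourier decay.} Set $\psi(t)=\sup_{|u|\geq t}|\E(\e^{\mathrm iu\A})|$. This function is non-increasing, and it tends to $0$ by Step 1 and the Riemann--Lebesgue lemma. Conditioning \eqref{E:smoothing} on $\xi$ gives
\begin{equation}\label{E:psi}
\psi(t)\leq\E\big(\psi(\gamma_1t)\,\psi(\gamma_2t)\big).
\end{equation}
Fix $b>0$. By Step 2 and dominated convergence, there is $u_0>0$ with $\E\big((1+\gamma_1^{-b})\psi(\gamma_2u_0)\big)\leq1/2$. We claim that $\psi(t)\leq(u_0/t)^b+2^{-n}$ for all $t>0$ and $n\geq0$. This is clear if $n=0$ or $t\leq u_0$. If it holds for $n$, then for $t>u_0$, \eqref{E:psi} yields
$$\psi(t)\leq\E\Big(\big((u_0/t)^b\gamma_1^{-b}+2^{-n}\big)\psi(\gamma_2u_0)\Big)\leq(u_0/t)^b+2^{-n-1}.$$
Hence $\psi(t)=O(t^{-b})$ for every $b>0$. By Fourier inversion, $\A$ has a smooth density on $\R$ which tends to $0$ at infinity, as do all its derivatives. They all vanish at $0$ too, since the density is zero on $(-\infty,0)$.
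\end{proof}

\subsection{Behavior of the density at infinity}

We now come to the main point, the inequality \eqref{E:key}.

\begin{lemma}\label{L:slow}
For all $0<s<r$, we have:
\begin{enumerate}
\item[(i)] $r\,a(r)\leq\theta F(r)$;
\item[(ii)] $s\,a(s)-r\,a(r)\leq\theta\big(F(s)-F(r)\big)+\theta^2F(s)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Equality holds in \eqref{E:halfline} at $\lambda=1$. The derivative of the right-hand side at that point, namely $r\,a(r)-\theta F(r)$, is therefore nonpositive.

(ii) Use the notation of Lemma \ref{L:affine}. By (i), the density of $\lambda\A'$ given $H$ and $B$ satisfies
$$\lambda^{-1}a(v/\lambda)\leq\theta F(v/\lambda)/v\leq\theta F(s/\lambda)/s\qquad\text{for }v\geq s.$$
On $H$, if $\lambda\A'\in(s,r]$, then either $\A\in(s,r]$, or $\lambda\A'$ lies in the interval $(s,r]\cap(r-B,r]$, whose length is at most $B$. Taking probabilities and using \eqref{E:mean}, we get
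$$\lambda^{-\theta}\big(F(s/\lambda)-F(r/\lambda)\big)\ \leq\ F(s)-F(r)+\frac{\theta F(s/\lambda)}{s}\,\big(1-\lambda^{1-\theta}\big).$$
Again the two sides agree at $\lambda=1$. Comparing their derivatives there gives
$$s\,a(s)-r\,a(r)-\theta\big(F(s)-F(r)\big)\ \leq\ \theta(\theta-1)F(s)/s,$$
which implies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Fix $k>1$. For each $r>0$, the mean value theorem applied to $x\mapsto F(\e^x)$ provides $s\in(r/k,r)$ and $t\in(r,kr)$ such that
$$s\,a(s)=\frac{F(r/k)-F(r)}{\log k}\qquad\text{and}\qquad t\,a(t)=\frac{F(r)-F(kr)}{\log k}.$$
Lemma \ref{L:slow}(ii) for the pairs $s<r$ and $r<t$, and the monotonicity of $F$, give
\begin{align*}
r\,a(r)&\geq\Big(\frac1{\log k}-\theta\Big)\big(F(r/k)-F(r)\big)-\theta^2\,\frac{kF(r/k)}{r},\\
r\,a(r)&\leq\Big(\frac1{\log k}+\theta\Big)\big(F(r)-F(kr)\big)+\theta^2\,\frac{F(r)}{r}.
\end{align*}
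Multiply by $r^\rho$ and let $r\to\infty$. By \eqref{E:tail}, the last term of each line disappears, and
$$c\Big(\frac1{\log k}-\theta\Big)(k^\rho-1)\ \leq\ \liminf_{r\to\infty}r^{1+\rho}a(r)\ \leq\ \limsup_{r\to\infty}r^{1+\rho}a(r)\ \leq\ c\Big(\frac1{\log k}+\theta\Big)(1-k^{-\rho}).$$
Both bounds tend to $c\rho$ as $k\downarrow1$.
\end{proof}

\subsection{Positivity of the density}

As in \cite{BCK}, we use a daughter of small mass to carry positivity from a neighborhood of infinity to any given point.

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
We first check that the essential infimum $m$ of $\A$ is $0$. Taking the conditional expectation of \eqref{E:smoothing} given $\xi,\A_1,\ldots,\A_n$ shows that $\sum_{i\leq n}\gamma_i\A_i+\sum_{i>n}\gamma_i\geq m$ a.s. For $\varepsilon>0$, the event $\{\max_{i\leq n}\A_i<m+\varepsilon\}$ has positive probability and is independent of $\xi$, so
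$$(m+\varepsilon)\sum_{i\leq n}\gamma_i+\sum_{i>n}\gamma_i\geq m\qquad\text{a.s.}$$
Letting $n\to\infty$ and $\varepsilon\to0$ yields $m\mathcal M(0)\geq m$ a.s. If $m>0$, then $\mathcal M(0)=1$ a.s., because its mean is $1$. By branching and scaling, $\mathcal M(n)=1$ for all $n$, so $\A=1$, contrary to \eqref{E:tail}. Thus $m=0$.

Now fix $r>0$ and set $R_j=\big(r-\sum_{i\neq j}\gamma_i\A_i\big)/\gamma_j$. Since $\A_j$ is independent of $(\gamma_j,R_j)$, Fatou's lemma gives
$$a(r)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\,\P\big(R_j<\A_j\leq R_j+\varepsilon/\gamma_j\big)\ \geq\ \E\big(\gamma_j^{-1}a(R_j)\big),$$
where $a=0$ on $(-\infty,0]$. The event $\{\A<r\}$ has positive probability, and on it $R_j\geq(r-\A)/\gamma_j\to\infty$. As $a$ is positive near infinity by (i), the last expectation is positive for some $j$.
\end{proof}

\begin{remark}
The absence of positive jumps enters through \eqref{E:passage} and Lemma \ref{L:affine}, where it makes the multiplier $\lambda$ deterministic. Like the proof in \cite{BCK}, this one does not cover cells with positive jumps.
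\end{remark}

\begin{thebibliography}{9}

\bibitem{Be} J.~Bertoin. Markovian growth-fragmentation processes. \emph{Bernoulli}, 23:1082--1101, 2017.

\bibitem{BBCK} J.~Bertoin, T.~Budd, N.~Curien, and I.~Kortchemski. Martingales in self-similar growth-fragmentations and their connections with random planar maps. \emph{Probab. Theory Related Fields}, 172:663--724, 2018. arXiv:1605.00581.

\bibitem{BCK} J.~Bertoin, N.~Curien, and I.~Kortchemski. On conditioning a self-similar growth-fragmentation by its intrinsic area. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 57:1136--1156, 2021. arXiv:1908.07830.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Kyp} A.~E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}. Springer, second edition, 2014.

\bibitem{Liu1} Q.~Liu. On generalized multiplicative cascades. \emph{Stochastic Process. Appl.}, 86:263--286, 2000.

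\bibitem{Liu2} Q.~Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.}, 95:83--107, 2001.

\end{thebibliography}

\end{document}
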